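\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Groupoids with arbitrary isotropy]{Bounded trace, Fell's condition and continuous trace for groupoids with arbitrary isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

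\begin{abstract}
Let $G$ be a second-countable, locally compact, Hausdorff groupoid with a Haar system. With no hypothesis on the isotropy groups, we determine when $C^*(G)$ has bounded trace, when it is a Fell algebra, and when it has continuous trace. We do the same for the $C^*$-algebra of any twist over $G$. The proofs rest on a decomposition of limits of induced representations, which also gives the multiplicities in such limits.

If the isotropy groups are abelian, then $C^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy, and is a Fell algebra if and only if $G$ is Cartan modulo isotropy. Clark and an Huef proved this for continuously varying isotropy. For arbitrary $G$, we show that continuous trace forces the isotropy to vary continuously.
\end{abstract}

\maketitle

\section{Introduction}

When a locally compact group acts on a locally compact space, the finer type~I properties of the crossed product record how often an orbit can return to a small set. For free actions the picture is complete: continuous trace corresponds to proper actions \cite{Green}, Fell's condition to Cartan actions \cite{aH1}, and bounded trace to integrable actions \cite{aH2}. Stabilisers make the problem harder. Williams characterised continuous trace when they vary continuously \cite{W81}, and Echterhoff studied when that continuity is necessary, settling among others the cases of compact and discrete groups \cite{E}. Archbold and an Huef related multiplicities to strength of convergence for abelian groups, along sequences with convergent stabilisers \cite{AaH1}. For compact groups and locally proper actions they allowed the stabilisers to jump, and found that Fell's condition then depends on branching laws \cite{AaH2}.

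For principal groupoids the three properties are characterised in \cite{MW90,C,CaH1}, and multiplicities are computed in \cite{HaH}. For twists over principal groupoids see \cite{MW92,CaH2}. When the isotropy is abelian, Muhly, Renault and Williams characterised continuous trace \cite{MRW96}. Clark and an Huef characterised bounded trace and Fell's condition when the isotropy is abelian \emph{and} varies continuously \cite[Theorems~6.4 and~6.5]{CaH2}. Both papers pass to a twist over a principal groupoid built from the dual of the isotropy bundle, and this construction needs both hypotheses. Later work has removed restrictions on the isotropy from the description of liminal groupoid algebras \cite{vW}, and has described the primitive ideal space for classes of groupoids with discontinuous abelian isotropy \cite{vWW,CN}.

In this paper we remove both hypotheses. To a groupoid $G$ we attach an isotropy algebra $\cI(G)$, which is the $C^*$-algebra of the isotropy bundle when the isotropy varies continuously. We prove that $C^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy and $\cI(G)$ has bounded trace (Theorem~\ref{thm-bt}). It is a Fell algebra if and only if $G$ is Cartan modulo isotropy, $\cI(G)$ is a Fell algebra, and induction from limits of isotropy groups creates no multiplicity (Theorem~\ref{thm-Fell}). It has continuous trace if and only if the isotropy varies continuously, $G$ is proper modulo isotropy, and $\cI(G)$ has continuous trace (Theorem~\ref{thm-ct}). For abelian isotropy only the conditions on orbits remain (Theorem~\ref{thm-abelian}). Theorems~\ref{thm-bt-twist} and~\ref{thm-general} treat twists over arbitrary groupoids.

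The main tool is Theorem~\ref{thm-decomp}. Under an integrability condition, it splits a limit of induced representations into one summand for each separate return of the orbits to a compact set. We form limits as ultraproducts, which is a convenient form of the vector criterion for multiplicity in \cite[Lemma~5.2]{ASS}. Our way of counting returns adapts the $k$-times convergence of \cite{AaH1}. Induction from a limit of isotropy groups appears in \cite{AaH2,vWW,CN}, and the splitting argument is in the spirit of concentration-compactness. To avoid amenability assumptions we also prove that a group whose $C^*$-algebra has bounded trace is unimodular (Proposition~\ref{prop-unimodular}). We finish with examples which show the limits of the results.

\section{Preliminaries}

Throughout, $G$ is a second-countable, locally compact, Hausdorff groupoid with unit space $X$ and Haar system $\{\lambda^u\}$. Thus $r$ and $s$ are open. We write $\lambda_u$ for the image of $\lambda^u$ under inversion, $G_u=s^{-1}(u)$, $G^u=r^{-1}(u)$, $G(u)=G_u\cap G^u$ and $[u]=r(G_u)$. The isotropy groupoid is $\cA=\bigcup_uG(u)$, and $C^*(G)$ is the full $C^*$-algebra. Representations are nondegenerate, but may act on the zero space. A representation is \emph{compact} if its range consists of compact operators; it is then a direct sum of irreducible representations with finite multiplicities.

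\subsection{Subgroups and the isotropy algebra}
We take the following from \cite[\S\S3.4--3.5]{W}. The set $\Sigma$ of closed subgroups of $G$ is second-countable, locally compact and Hausdorff in the Fell topology. The map $p:\Sigma\to X$ sending a subgroup to its unit is continuous and proper. The group bundle $S=\{(H,t):t\in H\in\Sigma\}$ has a Haar system $\{\beta^H\}$, and there is a continuous function $\varpi>0$ such that
\[
\int_H f(\gamma t\gamma^{-1})\,d\beta^H(t)=\varpi(\gamma,H)\int f\,d\beta^{\gamma H\gamma^{-1}}\qquad(s(\gamma)=p(H)).
\]
In particular the modular function $\Delta_H(t)=\varpi(t,H)$ is continuous on $S$.

The map $u\mapsto G(u)$ is Borel, because $\{u:G(u)\cap K\neq\emptyset\}$ is compact for compact $K$. The isotropy \emph{varies continuously} if this map is continuous. Put $\beta^u=\beta^{G(u)}$ and $\kappa(\gamma)=\varpi(\gamma,G(s(\gamma)))$. Then $\kappa$ is a homomorphism into $(0,\infty)$ which restricts to the modular function on each $G(u)$. It is continuous on each $G_u$ and $G^u$, and $\kappa^{\pm1}$ is bounded on compact sets.

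For a unitary representation $\tau$ of $H\in\Sigma$, and $f$ in $C_c(H)$ or $C_c(G)$, put
\[
\tau(f)=\int_Hf(t)\tau(t)\Delta_H(t)^{-1/2}\,d\beta^H(t).
\]
Since $p$ is proper, each $f\in C_c(G)$ gives an element $(H,t)\mapsto f(t)$ of $C_c(S)$. Also, for compact $L\subseteq G$ there is a constant $b_L$, independent of $H$ and $\tau$, with
\begin{equation}\label{eq-bound}
\|\tau(f)\|\leq b_L\|f\|_\infty\qquad\text{if }\supp f\subseteq L.
\end{equation}
The algebra $C^*(S)$ is a $C_0(\Sigma)$-algebra with fibres $C^*(H)$; compare \cite[Lemma~2.10]{MRW96}. We regard representations of $H$ as representations of $C^*(S)$.

\begin{defn}
The \emph{isotropy algebra} $\cI(G)$ is the image of $C^*(S)$ in $\prod_{u\in X}C^*(G(u))$.
\end{defn}

If the isotropy varies continuously, then $\cA$ is the restriction of $S$ to a closed subset of $\Sigma$, and $\cI(G)=C^*(\cA)$. If the isotropy groups are abelian, then $\cI(G)$ is commutative.

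\subsection{Orbits}
For $v\in[u]$ let $\gamma_v$ denote any element of $G_u$ with range $v$. There is a unique Borel measure $\mu=\mu_{[u]}$ on $[u]$ such that
\begin{equation}\label{eq-Weil}
\int_{G_u}\phi\,\kappa\,d\lambda_u=\int_{[u]}\int_{G(u)}\phi(\gamma_vt)\,d\beta^u(t)\,d\mu(v)
\end{equation}
for all Borel $\phi\geq0$. To construct it, choose a continuous $c\geq0$ on $G_u$ with $\int c(\gamma t)\,d\beta^u(t)=1$ for all $\gamma$, and push $c\kappa\lambda_u$ forward by $r$. Then \eqref{eq-Weil} follows from Fubini's theorem, the invariance of $\lambda_u$, and $\kappa(\gamma t)=\kappa(\gamma)\Delta_{G(u)}(t)$. Right translation by $\delta\in G_u$ changes both sides of \eqref{eq-Weil} by the factor $\kappa(\delta)$, so $\mu$ depends only on the orbit.

For compact $K\subseteq G$ we write $K\cdot v=r(K\cap G_v)$, and think of this set as a ball about $v$ in its orbit.

\begin{defn}
We say that $G$ is
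\begin{enumerate}
\item \emph{integrable modulo isotropy} if $\sup_u\mu_{[u]}([u]\cap N)<\infty$ for every compact $N\subseteq X$;
\item \emph{Cartan modulo isotropy} if every unit has a neighbourhood $U$ for which there is a compact $K\subseteq G$ with $[u]\cap U\subseteq K\cdot u$ for all $u\in U$;
\item \emph{proper modulo isotropy} if such a $K$ exists for every compact $U\subseteq X$.
\end{enumerate}
\end{defn}

The terminology is modelled on \cite{vWW}. For principal $G$ these are the usual notions. The next lemma shows that (1) does not depend on the Haar systems, and that (2) implies (1).

\begin{lemma}\label{lem-balls}
\begin{enumerate}
\item For compact $K\subseteq G$, $C_K:=\sup_v\mu_{[v]}(K\cdot v)$ is finite.
\item $G$ is integrable modulo isotropy if and only if for each compact $N\subseteq X$ there are a compact $K\subseteq G$ and $m\in\N$ such that every set $[u]\cap N$ is covered by $m$ balls $K\cdot v$.
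\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in C_c(G)$ the function $(\gamma,H)\mapsto\int_H\phi(\gamma t)\,d\beta^H(t)$ is continuous, and the pairs with $\gamma\in K$ and $p(H)=s(\gamma)$ form a compact set.

(1) Take $\phi\geq0$ strictly positive on $K$. The function above is at least some $\delta>0$ on that compact set. So \eqref{eq-Weil} gives $\delta\mu(K\cdot v)\leq\int\phi\kappa\,d\lambda_v$, which is bounded in $v$.

(2) The covering condition implies integrability by (1). Conversely, let $K$ be a compact neighbourhood of $N$ in $G$, and let $\phi\geq0$ be supported in $K$ and strictly positive on $N$. Apply \eqref{eq-Weil} with base point $v\in N$. The left side is bounded below, while the inner integral on the right is bounded and vanishes off $K\cdot v$. So $\mu(K\cdot v)\geq\delta$ for some $\delta>0$ and all $v\in N$. These balls lie in the compact set $r(K)$, so there is a bound $m$, independent of $u$, on the number of disjoint balls $K\cdot v_i$ with $v_i\in[u]\cap N$. For a maximal disjoint family, the balls $K^{-1}K\cdot v_i$ cover $[u]\cap N$.
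\end{proof}

\subsection{Induced representations}
For a representation $\tau$ of $H\in\Sigma$, the representation $\Ind_H^G\tau$ acts by $f(\phi\otimes h)=(f*\phi)\otimes h$ on the Hausdorff completion of $C_c(G)\odot\cH_\tau$ for
\[
(\phi\otimes h\mid\psi\otimes k)=(\tau(\psi^**\phi)h\mid k).
\]
Induction preserves direct sums and weak containment, and can be done in stages \cite[\S2 and Theorem~4]{IW}. We write $\Ind(u,\sigma)$ for $\Ind_{G(u)}^G\sigma$. With $T_\phi h:=\phi\otimes h$ we have
\begin{equation}\label{eq-T}
T_\psi^*T_\phi=\tau(\psi^**\phi),\qquad T_\psi^*\,(\Ind_H^G\tau)(f)\,T_\phi=\tau(\psi^**f*\phi).
\end{equation}

We use Renault's disintegration theorem \cite[Proposition~4.2]{R}, \cite[Theorem~7.8]{MW08}. It says that a representation of $C^*(G)$ on a separable space is the integrated form of a Borel unitary representation of $G$ on a Borel field of Hilbert spaces over $X$, with respect to a quasi-invariant measure. The next lemma is standard; compare \cite[Theorem~5]{IW}.

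\begin{lemma}\label{lem-imprim}
\begin{enumerate}
\item The operators intertwining $\Ind(z,\rho)$ and $\Ind(z,\rho')$ are the $1\otimes q$ where $q$ intertwines $\rho$ and $\rho'$. Representations induced from different orbits are disjoint.
\item A representation whose quasi-invariant measure is concentrated on $[z]$ is induced from $G(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=G_z/G(z)$. Then $G_z$ is an equivalence between $G\ltimes Y$ and $G(z)$. By \cite[Theorem~2.8]{MRW87}, induction is an equivalence from the representations of $G(z)$ to those of $C^*(G\ltimes Y)$. Composing with $C^*(G)\to M(C^*(G\ltimes Y))$ gives $\Ind(z,\cdot)$.

Since $C_0(X)$ acts on $C^*(G)$ by multipliers, intertwiners of representations of $C^*(G)$ intertwine the associated spectral measures on $X$. For $\Ind(z,\rho)$ this measure is the image of the spectral measure of $C_0(Y)$ under the Borel isomorphism $Y\to[z]$. This gives disjointness. It also shows that intertwiners respect the action of $C_0(Y)$, and hence that of $C^*(G\ltimes Y)=\overline{\operatorname{span}}\,C_0(Y)C^*(G)$. This proves (1). The same Borel isomorphism turns a representation as in (2) into one of $G\ltimes Y$.
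\end{proof}

\begin{lemma}\label{lem-compress}
\begin{enumerate}
\item If $\Ind_H^G\tau$ is compact, then so is $\tau$.
\item For $f\in C_c(G)$ and $\epsilon>0$ there is $\epsilon'>0$ such that, for all $H$ and $\tau$, $\|\tau(f)\|\geq\epsilon$ implies $\|(\Ind_H^G\tau)(f)\|\geq\epsilon'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $C_c(G)$ has an approximate identity for the inductive limit topology \cite[Corollary~2.11]{MRW87}. By \eqref{eq-bound}, given $f$ and $\delta>0$ there are therefore $\phi,\psi$ with $\|\tau(f)-\tau(\psi^**f*\phi)\|<\delta$ for all $H$ and $\tau$. The norms of $T_\phi$ and $T_\psi$ are bounded independently of $H$ and $\tau$. Both parts now follow from \eqref{eq-T}.
\end{proof}

\subsection{Twists}
A \emph{twist} over $G$ is a second-countable, locally compact, Hausdorff groupoid $E$ with a continuous free action of $\T$ such that $(t\cdot\gamma)(t'\cdot\eta)=(tt')\cdot(\gamma\eta)$ and $E/\T=G$. This is a $\T$-groupoid as in \cite[\S2]{CaH2}, except that $G$ need not be principal. The groupoid $E$ inherits a Haar system, so everything we prove for $G$ applies to $E$. The twisted algebra $C^*(E;G)$ is the completion of the functions in $C_c(E)$ with $f(t\cdot\gamma)=tf(\gamma)$. The formula $(\zeta_tf)(\gamma)=f(\bar t\cdot\gamma)$ defines central unitary multipliers of $C^*(E)$, and $C^*(E;G)$ is the direct summand on which $\zeta_t=\bar t$ for all $t$; see \cite[\S3]{R}. In $\Ind(u,\sigma)$ the multiplier $\zeta_t$ acts as $1\otimes\sigma(t\cdot u)$.

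\subsection{Postliminal properties and limits of representations}
Let $A$ be a separable $C^*$-algebra. It has \emph{bounded trace} if the $a\geq0$ with $\sup_{\pi\in\hat A}\tr\pi(a)<\infty$ span a dense ideal. It is a \emph{Fell algebra} if every $\pi\in\hat A$ has a neighbourhood on which some $a\geq0$ is represented by rank-one projections. It has continuous trace if and only if it is a Fell algebra with Hausdorff spectrum \cite[4.5.3--4.5.4]{Dix}.

Let $\omega$ be a free ultrafilter on $\N$; ``almost all $n$'' refers to $\omega$. We write $[\xi_n]$ and $[T_n]$ for the vector and the operator on an ultraproduct of Hilbert spaces given by bounded sequences. Then $\|[T_n]\|=\lim_\omega\|T_n\|$. Finite orthonormal sets lift to orthonormal sets for almost all $n$, so for $T_n\geq0$
\begin{equation}\label{eq-Fatou}
\tr[T_n]\leq\lim\nolimits_\omega\tr T_n,\qquad\operatorname{rank}[T_n]\leq\lim\nolimits_\omega\operatorname{rank}T_n.
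\end{equation}
For representations $\pi_n$ of $A$, let $\lim_\omega\pi_n$ be the restriction of $a\mapsto[\pi_n(a)]$ to its essential subspace. If all $\pi_n$ lie in a set $D$, we call it a \emph{$D$-limit}. The next lemma recasts results of \cite{A,ASS}; we include a proof.

\begin{lemma}\label{lem-limits}
Let $D$ be a faithful set of irreducible representations of $A$.
\begin{enumerate}
\item $A$ has bounded trace if and only if every $D$-limit is compact. In that case $\sup_{\pi\in D}\tr\pi((a-\epsilon)_+)<\infty$ for all $a\geq0$ and $\epsilon>0$.
\item $A$ is a Fell algebra if and only if every $D$-limit is compact and multiplicity-free.
\item If $D=\hat A$, then $A$ has continuous trace if and only if every $D$-limit is compact and is either irreducible or zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A$ has bounded trace, $D$-limits are compact by \eqref{eq-Fatou}. Suppose that all $D$-limits are compact. If $\pi_n\in D$ and $\tr\pi_n((a-\epsilon)_+)\to\infty$, then $\pi_n(a)\geq\epsilon$ on subspaces whose dimensions tend to infinity, so $[\pi_n(a)]$ is not compact. Thus the trace of $(a-\epsilon)_+$ is bounded on $D$. Since $D$ is dense and the trace is lower semicontinuous \cite[3.5.9]{Dix}, it is bounded on $\hat A$. So $A$ has bounded trace.

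(2) Let $A$ be a Fell algebra and $\pi\in\hat A$. Take $a$ as in Fell's condition on an open set $O\ni\pi$, and $c$ in the ideal with spectrum $O$ such that $b=c^*ac$ has $\pi(b)\neq0$. Then $b$ has rank at most one in every irreducible representation. Hence $A$ has bounded trace, and by \eqref{eq-Fatou} no $D$-limit contains $\pi$ twice.

Conversely, let $\varphi$ be a pure state associated with $\pi\in\hat A$. By excision \cite[Proposition~2.2]{AAP} there are $a_n\geq0$ with $\|a_n\|=\varphi(a_n)=1$ and $\|a_nxa_n-\varphi(x)a_n^2\|\to0$ for all $x\in A$. Put $b_n=(a_n-1+1/n)_+$, so $\pi(b_n)\neq0$. Suppose that for each $n$ some $\pi_n\in D$ has $\operatorname{rank}\pi_n(b_n)\geq2$. Choose orthonormal vectors $\xi_n^1,\xi_n^2$ in the range of $\pi_n(b_n)$. Then $(\pi_n(x)\xi_n^i\mid\xi_n^j)\to\delta_{ij}\varphi(x)$, so $\lim_\omega\pi_n$ contains $\pi$ twice, which is excluded. Thus some $b_n$ has rank at most one on $D$. Then $b_nAb_n$ is commutative, so $b_n$ has rank at most one on $\hat A$. A continuous function of $b_n$ is then a rank-one projection on the open set $\{\sigma:\|\sigma(b_n)\|>\|\pi(b_n)\|/2\}$.

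(3) Suppose that $\pi_\omega=\lim_\omega\pi_n$ is compact. An irreducible $\pi$ is contained in $\pi_\omega$ if and only if $\|\pi(a)\|\leq\lim_\omega\|\pi_n(a)\|$ for all $a$, that is, if and only if $\pi_n\to\pi$ along $\omega$. Since $\hat A$ is second countable, (3) follows from (2).
\end{proof}

\section{Limits of induced representations}

Fix $u\in X$ and a representation $\sigma$ of $G(u)$ on a separable space, and put $\pi=\Ind(u,\sigma)$. We realise $\pi$ on the Hilbert space $\cH$ of Borel functions $\xi:G_u\to\cH_\sigma$ with
\[
\xi(\gamma t)=\sigma(t)^{-1}\xi(\gamma)\quad(t\in G(u)),\qquad\|\xi\|^2=\int_{[u]}\|\xi(\gamma_v)\|^2\,d\mu(v)<\infty.
\]
To do so, identify $\phi\otimes h$ with the function $\gamma\mapsto\int\phi(\gamma t)\kappa(\gamma t)^{-1/2}\sigma(t)h\,d\beta^u(t)$. By \eqref{eq-Weil},
\begin{equation}\label{eq-pairing}
(\xi\mid\phi\otimes h)=\int_{G_u}\overline{\phi(\gamma)}\,\kappa(\gamma)^{1/2}(\xi(\gamma)\mid h)\,d\lambda_u(\gamma).
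\end{equation}
This shows that the identification preserves inner products and has dense range. In this model
\begin{equation}\label{eq-Q}
(\pi(f)\xi)(\gamma)=Q_\gamma(f)\xi:=\int f(\eta)\kappa(\eta)^{-1/2}\xi(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta).
\end{equation}

For $\gamma\in G_u$ define a representation of $G(r(\gamma))$ by $(\gamma\cdot\sigma)(t)=\sigma(\gamma^{-1}t\gamma)$, and put $\sigma^v=\gamma_v\cdot\sigma$. The class of $\sigma^v$ does not depend on $\gamma_v$. The map $U_\gamma\xi=\xi(\,\cdot\,\gamma)$ is a unitary equivalence of $\pi$ with $\Ind(r(\gamma),\gamma\cdot\sigma)$. By \eqref{eq-pairing} we have $Q_\gamma(f)=T_{f^*}^*U_\gamma$, with $T_{f^*}$ formed for $\gamma\cdot\sigma$. So $Q_\gamma(f):\cH\to\cH_\sigma$ is bounded, and it depends only on $f|_{G^{r(\gamma)}}$. For Borel $Y\subseteq[u]$ let $M(Y)$ be multiplication by $1_Y\circ r$ on $\cH$.

\begin{lemma}\label{lem-Q}
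Let $f,g\in C_c(G)$, $\gamma\in G_u$ and $v=r(\gamma)$. Let $L\subseteq G$ be compact and suppose that $f|_{G^v}$ vanishes off $L$.
\begin{enumerate}
\item $Q_\gamma(f)\pi(g)=Q_\gamma(f*g)$ and $Q_\gamma(f)Q_\gamma(g)^*=(\gamma\cdot\sigma)(f*g^*)$.
\item $Q_\gamma(f)=Q_\gamma(f)M(L^{-1}\cdot v)$.
\item $\|Q_\gamma(f)\|\leq b_L'\sup_{G^v}|f|$, where $b_L'$ depends only on $L$.
\item $Q_{\alpha\gamma t}(g)=\kappa(\alpha)^{-1/2}\sigma(t)^{-1}Q_\gamma(g(\alpha\,\cdot\,))$ for $\alpha\in G_v$ and $t\in G(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $Q_\gamma(f)=T_{f^*}^*U_\gamma$ and \eqref{eq-T}. Part (3) follows from (1) and \eqref{eq-bound}. Parts (2) and (4) follow from \eqref{eq-Q} and the invariance of the Haar system.
\end{proof}

By (3) and (4), $\gamma\mapsto Q_\gamma(f)$ is norm continuous on $G_u$; so is $\gamma\mapsto(\gamma\cdot\sigma)(f)$, by \eqref{eq-bound}. The functions of $v$ that appear below are therefore Borel. The next estimate says that the part of an orbit on which $\sigma^v$ is small contributes little, however large that part is.

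\begin{lemma}\label{lem-estimate}
Let $f\in C_c(G)$, $L=\supp f$ and $\epsilon>0$, and put
\[
Y=\{v\in[u]:\|\sigma^v(f*f^*)\|>\epsilon\}\subseteq r(L).
\]
There is a positive operator $P$ on $\cH$ with $\|\pi(f^**f)-P\|\leq\epsilon C_L$ such that
\begin{gather*}
\tr P=\int_Y\tr\big(\sigma^v(f*f^*)-\epsilon\big)_+\,d\mu(v),\\
(P\xi\mid\xi)\leq\int_Y\|Q_{\gamma_v}(f)\xi\|^2\,d\mu(v)\qquad(\xi\in\cH).
\end{gather*}
\end{lemma}

\begin{proof}
Put $R_v=Q_{\gamma_v}(f)^*Q_{\gamma_v}(f)$. By \eqref{eq-Q}, $\pi(f^**f)=\int R_v\,d\mu(v)$ weakly. Let $P=\int(R_v-\epsilon)_+\,d\mu(v)$. By Lemma~\ref{lem-Q}(1), $R_v$ and $\sigma^v(f*f^*)$ are unitarily equivalent on the complements of their kernels. This gives the two displayed assertions. By Lemma~\ref{lem-Q}(2), $0\leq R_v-(R_v-\epsilon)_+\leq\epsilon M(L^{-1}\cdot v)$. Finally, $\int M(L^{-1}\cdot v)\,d\mu(v)$ is multiplication by $v'\mapsto\mu(L\cdot v')$, which is at most $C_L$.
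\end{proof}

Now fix $\omega$, units $u_n$, and irreducible representations $\sigma_n$ of $G(u_n)$. Put $\pi_n=\Ind(u_n,\sigma_n)$ and $\pi_\omega=\lim_\omega\pi_n$.

Suppose that $u_n\to z$ along $\omega$. Since $p$ is proper, $H=\lim_\omega G(u_n)$ exists, and it is a subgroup of $G(z)$. In the representation $\tau=\lim_\omega\sigma_n$ of $C^*(S)$, the algebra $C_0(\Sigma)$ acts by evaluation at $H$. So $\tau$ is a representation of $H$, possibly zero or reducible. We call $(H,\tau)$ a \emph{limit pair at $z$}. If the $\sigma_n$ are trivial, then so is $\tau$, by the continuity of $\beta$ and $\Delta$. If $(u_n)$ has no limit along $\omega$, then $\lim_\omega\sigma_n=0$.

\begin{defn}
A \emph{pass} of $(u_n)$ is a sequence $\gamma=(\gamma_n)$ with $\gamma_n\in G_{u_n}$ such that $r(\gamma_n)$ converges along $\omega$. We call $\lim_\omega r(\gamma_n)$ the \emph{limit} of the pass, and write $(H_\gamma,\tau_\gamma)$ for the limit pair of the sequence $(r(\gamma_n),\gamma_n\cdot\sigma_n)$. Two passes $\gamma,\gamma'$ are \emph{equivalent} if there is a compact $K\subseteq G$ with $r(\gamma_n')\in K\cdot r(\gamma_n)$ for almost all $n$.
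\end{defn}

For a pass $\gamma$, let $\cK_\gamma$ be the closed span in the ultraproduct of the vectors $[Q_{\gamma_n}(f)^*h_n]$, where $f\in C_c(G)$ and $(h_n)$ is a bounded sequence with $h_n\in\cH_{\sigma_n}$.

\begin{prop}\label{prop-passes}
The space $\cK_\gamma$ carries a subrepresentation of $\pi_\omega$ equivalent to $\Ind_{H_\gamma}^G\tau_\gamma$. Equivalent passes give the same space, and inequivalent passes give orthogonal spaces.
\end{prop}

\begin{proof}
Let $e$ be the projection of the ultraproduct of the $\cH_{\sigma_n}$ onto the space of $\tau_\gamma$. By Lemma~\ref{lem-Q}(1),
\begin{align*}
\big([Q_{\gamma_n}(\phi^*)^*h_n]\bigm|[Q_{\gamma_n}(\psi^*)^*k_n]\big)&=\lim\nolimits_\omega\big((\gamma_n\cdot\sigma_n)(\psi^**\phi)h_n\bigm|k_n\big)\\
&=\big(\tau_\gamma(\psi^**\phi)e[h_n]\bigm|e[k_n]\big).
\end{align*}
So $\phi\otimes e[h_n]\mapsto[Q_{\gamma_n}(\phi^*)^*h_n]$ extends to a unitary from the space of $\Ind_{H_\gamma}^G\tau_\gamma$ onto $\cK_\gamma$. It is an intertwiner because $\pi_n(f)Q_{\gamma_n}(\phi^*)^*=Q_{\gamma_n}((f*\phi)^*)^*$.

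Let $\gamma$ and $\gamma'$ be inequivalent and let $L\subseteq G$ be compact. The balls $L^{-1}\cdot r(\gamma_n)$ and $L^{-1}\cdot r(\gamma_n')$ are disjoint for almost all $n$. Hence $\cK_\gamma\perp\cK_{\gamma'}$ by Lemma~\ref{lem-Q}(2).

Let $\gamma$ and $\gamma'$ be equivalent. For almost all $n$ we have $\gamma_n'=\alpha_n\gamma_nt_n$, with $t_n\in G(u_n)$ and $\alpha_n$ in a fixed compact set. Put $\alpha=\lim_\omega\alpha_n$. Given $f\in C_c(G)$, extend $f(\alpha\,\cdot\,)$ from $G^{s(\alpha)}$ to some $g\in C_c(G)$. The functions $f(\alpha_n\,\cdot\,)-g$ on $G^{s(\alpha_n)}$ are supported in a fixed compact set. They tend uniformly to $0$ along $\omega$: otherwise, a limit of points where they are bounded away from $0$ would be an $\eta\in G^{s(\alpha)}$ with $f(\alpha\eta)\neq g(\eta)$. By Lemma~\ref{lem-Q}(3) and (4),
\[
[Q_{\gamma_n'}(f)^*h_n]=\big(\lim\nolimits_\omega\kappa(\alpha_n)^{-1/2}\big)\,[Q_{\gamma_n}(g)^*\sigma_n(t_n)h_n]\in\cK_\gamma.
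\]
By symmetry, $\cK_{\gamma'}=\cK_\gamma$.
\end{proof}

To treat twists at the same time, we work with a \emph{family} $\cF$. This is a set of pairs $(u,\sigma)$, with $\sigma$ in the dual of $G(u)$, which contains $(v,\sigma^v)$ whenever it contains $(u,\sigma)$ and $v\in[u]$. We call $\cF$ \emph{integrable} if
\begin{equation}\label{eq-integrable}
\sup_{(u,\sigma)\in\cF}\mu_{[u]}\{v\in[u]:\|\sigma^v(f)\|>\epsilon\}<\infty\qquad(f\in C_c(G),\ \epsilon>0).
\end{equation}

For $z\in X$, choose one pass with limit $z$ from each equivalence class that contains such a pass. Summing over the chosen passes, define a representation of $G(z)$ by
\begin{equation}\label{eq-Theta}
\Theta_z=\bigoplus_\gamma\Ind_{H_\gamma}^{G(z)}\tau_\gamma.
\end{equation}

\begin{thm}\label{thm-decomp}
Suppose that the pairs $(u_n,\sigma_n)$ belong to an integrable family. Then
\[
\lim\nolimits_\omega\Ind(u_n,\sigma_n)\cong\bigoplus_{[z]\in X/G}\Ind(z,\Theta_z).
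\]
In particular, for every irreducible representation $\rho$ of $G(z)$, the multiplicity of $\Ind(z,\rho)$ in the limit equals the multiplicity of $\rho$ in $\Theta_z$.
\end{thm}

\begin{proof}
We first show that the spaces $\cK_\gamma$ span the space of $\pi_\omega$. Let $\xi=[\xi_n]$ be a vector of that space orthogonal to all of them. Fix $f\in C_c(G)$ and $\epsilon>0$. Let $L$ and $Y_n$ be as in Lemma~\ref{lem-estimate} for $(u_n,\sigma_n)$. By integrability, $m=\sup_n\mu(Y_n)$ is finite. The lemma gives
\[
\|\pi_n(f)\xi_n\|^2\leq\epsilon C_L\|\xi_n\|^2+m\sup_{v\in Y_n}\|Q_{\gamma_v}(f)\xi_n\|^2,
\]
where the supremum of the empty set is $0$.

We claim that the supremum tends to $0$ along $\omega$. We may assume that $Y_n\neq\emptyset$ for almost all $n$. Choose $\gamma_n$ attaining the supremum to within $1/n$. Since $Y_n\subseteq r(L)$, this is a pass. With $h_n=Q_{\gamma_n}(f)\xi_n$ we get
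\[
\lim\nolimits_\omega\|h_n\|^2=\big(\xi\bigm|[Q_{\gamma_n}(f)^*h_n]\big)=0,
\]
which proves the claim. Since $\epsilon$ and $f$ were arbitrary, $\pi_\omega(C_c(G))\xi=0$, and so $\xi=0$.

By Proposition~\ref{prop-passes}, $\pi_\omega$ is the direct sum of the $\Ind_{H_\gamma}^G\tau_\gamma$ over the classes of passes. Equivalent passes have their limits in one orbit. Conversely, suppose that $\gamma$ has limit $s(\alpha)$. Since $s$ is open, there are $\alpha_n\in G_{r(\gamma_n)}$ converging to $\alpha$ along $\omega$, and $(\alpha_n\gamma_n)$ is an equivalent pass with limit $r(\alpha)$. So we may group the classes by orbit and induce in stages. The last assertion follows from Lemma~\ref{lem-imprim}(1).
\end{proof}

\section{The groupoid $C^*$-algebras with bounded trace}

For a family $\cF$, let $A_\cF$ be the image of $C^*(G)$ under $\bigoplus_\cF\Ind(u,\sigma)$, and let $\cI_\cF$ be the image of $C^*(S)$ under $\bigoplus_\cF\sigma$. The representations $\Ind(u,\sigma)$ are irreducible by Lemma~\ref{lem-imprim}, so Lemma~\ref{lem-limits} applies to both algebras.

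\begin{prop}\label{prop-bt}
The algebra $A_\cF$ has bounded trace if and only if $\cF$ is integrable and $\cI_\cF$ has bounded trace.
\end{prop}

\begin{proof}
Suppose that $\cF$ is integrable and $\cI_\cF$ has bounded trace. Fix $f\in C_c(G)$ and $\epsilon>0$. The image of $f*f^*$ in $\cI_\cF$ is positive. By Lemma~\ref{lem-limits}(1) and \eqref{eq-integrable}, the operators $P$ of Lemma~\ref{lem-estimate} have traces bounded over $\cF$. By \eqref{eq-Fatou}, for every sequence in $\cF$ the operator $[\pi_n(f^**f)]$ is within $\epsilon C_{\supp f}$ of a trace-class operator. So $\pi_\omega(f)$ is compact, and $A_\cF$ has bounded trace.

Conversely, suppose that $A_\cF$ has bounded trace, so that $\pi_\omega$ is compact for every sequence in $\cF$. If $(H,\tau)$ is the limit pair of such a sequence, then $(u_n)$ is itself a pass. So $\Ind_H^G\tau$ is compact by Proposition~\ref{prop-passes}, and $\tau$ is compact by Lemma~\ref{lem-compress}(1). Hence $\cI_\cF$ has bounded trace.

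Now suppose that \eqref{eq-integrable} fails for $f$ and $\epsilon$. Let $(K_n)$ be an increasing sequence of compact sets whose interiors cover $G$. Choose $(u_n,\sigma_n)\in\cF$ such that $Y_n=\{v:\|\sigma_n^v(f)\|>\epsilon\}$ has measure greater than $nC_{K_n}$. We can then choose $v_n^1,\dots,v_n^n\in Y_n$ with $v_n^j\notin K_n\cdot v_n^i$ for $i<j$. Put $v_n^j=v_n^1$ for $j>n$. All these points lie in $r(\supp f)$, so the sequences $(v_n^j)_n$ lift to infinitely many inequivalent passes $\gamma^j$, and $\|\tau_{\gamma^j}(f)\|\geq\epsilon$. By Proposition~\ref{prop-passes} and Lemma~\ref{lem-compress}(2), $\pi_\omega(f)$ has infinitely many direct summands of norm at least $\epsilon'$. This contradicts compactness.
\end{proof}

Let $\cF_G$ be the family of all pairs for $G$. For a twist $E$ over $G$, let $\cF_E$ be the family of those pairs $(u,\sigma)$ for the groupoid $E$ with $\sigma(t\cdot u)=\bar t\,1$ for all $t\in\T$. We call
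\[
(A,\cF)=(C^*(G),\cF_G)\qquad\text{and}\qquad(A,\cF)=(C^*(E;G),\cF_E)
\]
the \emph{two standard cases}. In both, $A_\cF$ is a quotient of $A$, and we need to know that it is all of $A$. For twists the orbits need not be locally closed (Example~\ref{ex-twist}), so the usual argument is not available.

\begin{prop}\label{prop-induced}
In either standard case, suppose that $A_\cF$ is liminal. Then every irreducible representation of $A$ is equivalent to $\Ind(z,\rho)$ for some $(z,\rho)\in\cF$. In particular, $A=A_\cF$.
\end{prop}

\begin{proof}
Write $\Gamma$ for $G$ or $E$, according to the case. Let $\Pi$ be an irreducible representation of $A$, viewed as one of $C^*(\Gamma)$. Disintegrate it as $\gamma\mapsto\Pi_\gamma$ on a field $(\cH_u)$ with measure $\nu$, where $\cH_u\neq0$ almost everywhere. The restriction $\rho_u$ to $\Gamma(u)$ is a Borel, hence continuous, unitary representation. In the twisted case $\zeta_t$ acts by the field $\rho_u(t\cdot u)$. Using a countable dense set of $t$, we see that for almost every $u$ we have $\rho_u(t\cdot u)=\bar t\,1$ for all $t$. Thus in both cases $\rho_u$ is weakly contained in $\{\sigma:(u,\sigma)\in\cF\}$, and $\Lambda_u:=\Ind(u,\rho_u)$ factors through $A_\cF$, for almost every $u$.

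Let $J$ be an ideal of $C^*(\Gamma)$. The projection onto the essential subspace of $\Lambda_u|_J$ commutes with $\Lambda_u$, so by Lemma~\ref{lem-imprim}(1) it has the form $1\otimes q_u$. We have $T_\psi^*(1\otimes q_u)=q_uT_\psi^*$, and the ranges of the $T_\psi^*$ span a dense subspace of $\cH_u$. So the range of $q_u$ is the closed span of the ranges of the operators $T_\psi^*\Lambda_u(a)T_\phi$ with $a\in J$. Countably many $\psi,a,\phi$, independent of $u$, suffice. These operator fields are Borel: for $a\in C_c(\Gamma)$ they equal $\rho_u(\psi^**a*\phi)$, and the general case follows by approximation. Hence $(q_u)$ is a Borel field.

The map $\xi\mapsto\Pi_\gamma\circ U_\gamma\xi$ is a unitary equivalence of $\Lambda_{s(\gamma)}$ with $\Lambda_{r(\gamma)}$, so $q_{r(\gamma)}=\Pi_\gamma q_{s(\gamma)}\Pi_\gamma^*$. Therefore $\int^\oplus q_u\,d\nu(u)$ commutes with $\Pi$. Since $\Pi$ is irreducible, either $q_u=0$ almost everywhere or $q_u=1$ almost everywhere.

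Apply this to the ideals $J_k$ given by a countable base for the spectrum of $C^*(\Gamma)$. We obtain a conull set $X_0$ such that each $J_k$ acts as zero in all $\Lambda_u$ with $u\in X_0$, or acts nondegenerately in all of them. Every ideal is generated by the $J_k$ that it contains. Hence $J_0=\ker\Lambda_u$ does not depend on $u\in X_0$, and every ideal not contained in $J_0$ acts nondegenerately. So $J_0$ is prime. The algebra $C^*(\Gamma)/J_0$ is separable, prime and liminal, and hence is an algebra of all compact operators. Thus the $\Lambda_u$ with $u\in X_0$ are nonzero multiples of a single irreducible representation.

By Lemma~\ref{lem-imprim}(1), $X_0$ lies in one orbit $[z]$. By Lemma~\ref{lem-imprim}(2), $\Pi\cong\Ind(z,\rho)$ for some $\rho$, which must be irreducible. In the twisted case the action of the $\zeta_t$ shows that $(z,\rho)\in\cF_E$.
\end{proof}

Algebras with bounded trace are liminal, and bounded trace passes to quotients. So Propositions~\ref{prop-bt} and~\ref{prop-induced} give the twisted theorem at once.

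\begin{thm}\label{thm-bt-twist}
Let $E$ be a twist over a second-countable, locally compact, Hausdorff groupoid $G$ with a Haar system. The following are equivalent:
\begin{enumerate}
\item $C^*(E;G)$ has bounded trace;
\item $\cF_E$ is integrable and $\cI_{\cF_E}$ has bounded trace.
\end{enumerate}
\end{thm}

Without a twist, the trivial representations of the isotropy groups turn \eqref{eq-integrable} into a condition on orbits alone.

\begin{thm}\label{thm-bt}
Let $G$ be a second-countable, locally compact, Hausdorff groupoid with a Haar system. The following are equivalent:
\begin{enumerate}
\item $C^*(G)$ has bounded trace;
\item $G$ is integrable modulo isotropy and $\cI(G)$ has bounded trace.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\cI_{\cF_G}=\cI(G)$. By Propositions~\ref{prop-bt} and~\ref{prop-induced}, it suffices to show that $\cF_G$ is integrable exactly when $G$ is integrable modulo isotropy. The set in \eqref{eq-integrable} lies in $r(\supp f)$, which gives one implication. For the other, let $N\subseteq X$ be compact, and let $f\in C_c(G)$ be nonnegative and strictly positive on $N$. The function $H\mapsto\int f\Delta_H^{-1/2}\,d\beta^H$ is continuous and positive on the compact set $p^{-1}(N)$, so it exceeds some $\epsilon>0$ there. For trivial $\sigma$, the set in \eqref{eq-integrable} then contains $[u]\cap N$.
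\end{proof}

\section{The groupoid $C^*$-algebras that are Fell algebras or have continuous trace}

Fell algebras have bounded trace, so by the previous section we may assume bounded trace from the start. In the twisted case, the representations $\Theta_z$ of \eqref{eq-Theta} are formed for the groupoid $E$.

\begin{thm}\label{thm-general}
In either standard case, suppose that $A$ has bounded trace.
\begin{enumerate}
\item $A$ is a Fell algebra if and only if, for every sequence in $\cF$ and every $\omega$, each $\Theta_z$ is multiplicity-free.
\item $A$ has continuous trace if and only if, for every sequence in $\cF$ and every $\omega$, $\Theta_z$ is nonzero for at most one orbit $[z]$ and is then irreducible.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions~\ref{prop-bt} and~\ref{prop-induced}, $\cF$ is integrable and its induced representations exhaust $\hat A$. Each $\pi_\omega$ is compact and is described by Theorem~\ref{thm-decomp}, so each $\Theta_z$ is compact by Lemma~\ref{lem-compress}(1). Now apply Lemma~\ref{lem-limits}(2) and~(3), using Lemma~\ref{lem-imprim}(1).
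\end{proof}

For $C^*(G)$ we can again separate the orbits from the isotropy. This takes three preliminary results.

\begin{lemma}\label{lem-Cartan}
The groupoid $G$ is Cartan modulo isotropy if and only if, for all $(u_n)$ and $\omega$, any two passes with the same limit are equivalent. It is proper modulo isotropy if and only if, for all $(u_n)$ and $\omega$, any two passes are equivalent.
\end{lemma}

\begin{proof}
The forward implications follow from the definitions. Let $(K_n)$ be an increasing sequence of compact sets whose interiors cover $G$. If the Cartan condition fails at $z$, there are $u_n,v_n\to z$ with $v_n\in[u_n]\setminus K_n\cdot u_n$. These give inequivalent passes with limit $z$. If properness fails, there are such $u_n$ and $v_n$ in a fixed compact set.
\end{proof}

We want every pass to contribute a copy of the trivial representation to $\Theta_z$. This needs invariant measures on quotients of $G(z)$, and the next proposition supplies them.

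\begin{prop}\label{prop-unimodular}
Let $\Gamma$ be a second-countable, locally compact group such that $C^*(\Gamma)$ has bounded trace. Then $\Gamma$ is unimodular.
\end{prop}

\begin{proof}
In this proof $\tau(f)=\int f(t)\tau(t)\,dt$ is the usual integrated form for a left Haar measure, and $\ell$ is the left regular representation. Suppose that $\Delta\neq1$. Choose $f\in C_c(\Gamma)$ with $f\geq0$, $\int f=1$ and $\supp f\subseteq\{\Delta\geq2\}$.

Let $V$ be a compact neighbourhood of the identity containing $\supp f$. If $m$ left translates of $V$ cover $V^2$, then $|V^k|\leq m^{k-1}|V|$. Since
\[
1=\int f^{*k}\leq|V^k|^{1/2}\|f^{*k}\|_2\leq|V^k|^{1/2}\|\ell(f)^{k-1}\|\,\|f\|_2,
\]
the spectral radius of $\ell(f)$ is positive.

The group $\Gamma$ is of type I. By \cite[Theorem~5]{DM}, $\ell$ is a direct integral of multiples of irreducible representations $\tau$, each of which has a nonzero positive self-adjoint operator $K$ with $\tau(t)K\tau(t)^{-1}=\Delta(t)^{-1}K$. By irreducibility $K$ is injective, and $K^{iy}$ implements an equivalence $\tau\cong\Delta^{iy}\tau$ for each $y\in\R$. Let $D$ be the set of all $\tau\in\hat\Gamma$ with $\tau\cong\Delta^{iy}\tau$ for every $y$. Then $\ell$ is weakly contained in $D$, so $\bigoplus_{\tau\in D}\tau(f)$ has positive spectral radius.

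A spectral value $\alpha\neq0$ of maximal modulus is an approximate eigenvalue. So there are $\tau_n\in D$ and unit vectors $\xi_n$ with $\|\tau_n(f)\xi_n-\alpha\xi_n\|\to0$. Put
\[
F(w)=[\tau_n(\Delta^{-w}f)]\qquad(w\in\C).
\]
This is an entire function, and its values are compact by Lemma~\ref{lem-limits}(1). Since $\|F(w)\|\leq2^{-w}$ for $w\geq0$, the operator $\alpha-F(w)$ is invertible for some $w$. By the analytic Fredholm theorem \cite[Theorem~VI.14]{RS}, it is invertible outside a discrete subset of $\C$. But $\alpha$ is an eigenvalue of $F(0)$, and $F(iy)$ is unitarily equivalent to $F(0)$ for every real $y$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-cocompact}
Suppose that $v_n\to z$ in $X$ and $G(v_n)\to H$ in $\Sigma$.
\begin{enumerate}
\item If $G$ is integrable modulo isotropy, then $G(z)/H$ is compact.
\item If $C^*(G)$ has bounded trace, then $\Ind_H^{G(z)}1$ contains the trivial representation, and it is irreducible only if $H=G(z)$.
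\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be a compact neighbourhood of $z$, take $K$ and $m$ from Lemma~\ref{lem-balls}(2), and put $L=KK^{-1}$. If $G(z)/H$ is not compact, there are $t_0,\dots,t_m\in G(z)$ with $t_i\notin Lt_jH$ for $j<i$. Since $s$ is open, there are $\alpha_{i,n}\in G_{v_n}$ with $\alpha_{i,n}\to t_i$. For large $n$ all the $r(\alpha_{i,n})$ lie in $N$, so two of them lie in one ball $K\cdot v$. After passing to a subsequence, we have fixed $j<i$ and $\alpha_{i,n}=k_n\alpha_{j,n}h_n$, with $h_n\in G(v_n)$, $k_n\in L$ and $k_n\to k$. Then $h_n$ converges, and its limit $h$ lies in $H$. So $t_i=kt_jh$, a contradiction.

(2) By Theorem~\ref{thm-bt}, part (1) applies and $\cI(G)$ has bounded trace. Each $C^*(G(u))$ is a quotient of $\cI(G)$, so each $G(u)$ is unimodular by Proposition~\ref{prop-unimodular}. Since $\Delta$ is continuous on $S$, the group $H$ is unimodular too. Hence the compact space $G(z)/H$ has a finite invariant measure of full support, and $\Ind_H^{G(z)}1$ is the representation on $L^2(G(z)/H)$. It contains the constants, and contains nothing else only if $H=G(z)$.
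\end{proof}

A limit along $\omega$ in $\Sigma$ is also the limit of a subsequence. So Lemma~\ref{lem-cocompact} applies to the group of every limit pair.

\begin{thm}\label{thm-Fell}
Let $G$ be a second-countable, locally compact, Hausdorff groupoid with a Haar system. Then $C^*(G)$ is a Fell algebra if and only if
\begin{enumerate}
\item $G$ is Cartan modulo isotropy;
\item $\cI(G)$ is a Fell algebra; and
\item for every $z\in X$ and every limit pair $(H,\tau)$ at $z$, the representation $\Ind_H^{G(z)}\tau$ is multiplicity-free.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $C^*(G)$ is a Fell algebra. Given $(u_n)$, take each $\sigma_n$ to be trivial. By Lemma~\ref{lem-cocompact}(2), each class of passes with limit $z$ contributes a copy of the trivial representation to $\Theta_z$. By Theorem~\ref{thm-general}(1) there is at most one such class, and Lemma~\ref{lem-Cartan} gives (1).

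If $(H,\tau)$ is the limit pair of $(u_n,\sigma_n)$, then $(u_n)$ is a pass, and we may use it in \eqref{eq-Theta}. This gives (3). Since induction preserves direct sums, $\tau$ is multiplicity-free as well. It is compact because $\cI(G)$ has bounded trace. So Lemma~\ref{lem-limits}(2) gives (2).

Conversely, (1) and (2) imply that $C^*(G)$ has bounded trace, by Theorem~\ref{thm-bt}. By Lemma~\ref{lem-Cartan}, the sum \eqref{eq-Theta} has at most one term, and that term is multiplicity-free by (3). Now apply Theorem~\ref{thm-general}(1).
\end{proof}

The next criterion has the same form as those of \cite{W81,E} for transformation groups and \cite[Theorem~1.1]{MRW96} for abelian isotropy.

\begin{thm}\label{thm-ct}
Let $G$ be a second-countable, locally compact, Hausdorff groupoid with a Haar system. Then $C^*(G)$ has continuous trace if and only if
\begin{enumerate}
\item the isotropy varies continuously;
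\item $G$ is proper modulo isotropy; and
\item $C^*(\cA)$ has continuous trace.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $C^*(G)$ has continuous trace, and first take each $\sigma_n$ to be trivial. Every pass then contributes a nonzero summand to $\pi_\omega$. By Theorem~\ref{thm-general}(2) any two passes are equivalent, which gives (2). If $u_n\to z$ and $G(u_n)\to H$, then $\Ind_H^{G(z)}1$ is irreducible, so $H=G(z)$ by Lemma~\ref{lem-cocompact}(2). Since $p$ is proper, this gives (1), and then $\cI(G)=C^*(\cA)$. The irreducible representations of $C^*(\cA)$ are those of the groups $G(u)$. For every limit pair $(G(z),\tau)$, the representation $\tau=\Theta_z$ is compact, and is irreducible or zero. So (3) follows from Lemma~\ref{lem-limits}(3).

Conversely, (1)--(3) imply that $C^*(G)$ has bounded trace, by Theorem~\ref{thm-bt}. By (2) there is at most one class of passes. By (1) and (3), its limit pair is $(G(z),\tau)$ with $\tau$ irreducible or zero. Now apply Theorem~\ref{thm-general}(2).
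\end{proof}

\section{Groupoids with abelian or continuously varying isotropy groups}

Either hypothesis of \cite[Theorems~6.4 and~6.5]{CaH2} is enough, on its own, to make condition (3) of Theorem~\ref{thm-Fell} redundant.

\begin{thm}\label{thm-abelian}
Let $G$ be a second-countable, locally compact, Hausdorff groupoid with a Haar system and abelian isotropy groups. Then
\begin{enumerate}
\item $C^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy;
\item $C^*(G)$ is a Fell algebra if and only if $G$ is Cartan modulo isotropy.
\end{enumerate}
If $C^*(G)$ has bounded trace, then the multiplicity of $\Ind(z,\chi)$ in $\lim_\omega\Ind(u_n,\chi_n)$ is the number of classes of passes $\gamma$ with limit $z$ and $\tau_\gamma=\chi|_{H_\gamma}$.
\end{thm}

\begin{proof}
The algebra $\cI(G)$ is commutative, so (1) follows from Theorem~\ref{thm-bt}. Suppose that $G$ is integrable modulo isotropy, and let $(H,\tau)$ be a limit pair at $z$. Then $\tau$ is a character or zero, and $G(z)/H$ is compact by Lemma~\ref{lem-cocompact}(1). If $\tau\neq0$, then $\Ind_H^{G(z)}\tau$ is the direct sum of the characters extending $\tau$, each taken once. Theorems~\ref{thm-Fell} and~\ref{thm-decomp} now give the remaining assertions.
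\end{proof}

\begin{thm}\label{thm-continuous}
Let $G$ be a second-countable, locally compact, Hausdorff groupoid with a Haar system and continuously varying isotropy. Then
\begin{enumerate}
\item $C^*(G)$ has bounded trace if and only if $G$ is integrable modulo isotropy and $C^*(\cA)$ has bounded trace;
\item $C^*(G)$ is a Fell algebra if and only if $G$ is Cartan modulo isotropy and $C^*(\cA)$ is a Fell algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Here $\cI(G)=C^*(\cA)$, and every limit pair at $z$ has $H=G(z)$. So condition (3) of Theorem~\ref{thm-Fell} follows from condition (2) by Lemma~\ref{lem-limits}(2). Apply Theorems~\ref{thm-bt} and~\ref{thm-Fell}.
\end{proof}

\begin{remark}
We explain how to recover the theorems of Clark and an Huef. If the isotropy is abelian and varies continuously, then $\mathcal R=G/\cA$ is a principal groupoid with a Haar system \cite[Lemma~4.2]{MRW96}. The quotient map is open, so compact subsets of $\mathcal R$ lift, and $G$ and $\mathcal R$ have the same balls. By Lemma~\ref{lem-balls}(2), $G$ is integrable modulo isotropy if and only if $\mathcal R$ is integrable; the same holds for the Cartan condition. So Theorem~\ref{thm-abelian} contains \cite[Theorems~6.4 and~6.5]{CaH2}.

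If $E$ is a twist over a principal groupoid $G$, then $\cF_E$ has one pair over each unit and $\cI_{\cF_E}=C_0(X)$. Condition \eqref{eq-integrable} is then the integrability of $G$, and $\Theta_z$ has one copy of the character $t\mapsto\bar t$ for each class of passes with limit $z$. So Theorems~\ref{thm-bt-twist} and~\ref{thm-general}, with Lemma~\ref{lem-Cartan}, contain \cite[Theorems~4.3 and~5.2]{CaH2}.
\end{remark}

\section{Examples}

\begin{example}
Let $\theta:[0,\infty)\to[0,\infty)$ be continuous, and positive on $(0,\infty)$. Let $G$ be the groupoid of the flow $t\cdot x=e^{it\theta(|x|)}x$ on $\C$. The isotropy group is $\R$ at $0$ and $(2\pi/\theta(|x|))\Z$ at $x\neq0$, so it is discontinuous at $0$. The orbits do not depend on $\theta$.

If $\theta(0)>0$, the periods are bounded on compact sets, so $G$ is proper modulo isotropy. Thus $C^*(G)$ is a Fell algebra without continuous trace. If $\theta(0)=0$, then $G(x)\to\{0\}$ as $x\to0$. This subgroup is not cocompact in $\R$, so $C^*(G)$ does not have bounded trace, by Lemma~\ref{lem-cocompact}(1) and Theorem~\ref{thm-abelian}.

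The second case shows that Theorem~\ref{thm-decomp} can fail without integrability. Take nonzero $u_n\to0$ and trivial $\sigma_n$. The constant functions on the orbits give a copy of $\Ind(0,1)$ in $\pi_\omega$. But $\Theta_0$ is a multiple of the regular representation of $\R$, which has no irreducible subrepresentation.
\end{example}

\begin{example}
Let $H$ be a subgroup of a finite group $\Gamma$, and let $G$ be the groupoid of the action of $\Gamma$ on the cone over $\Gamma/H$. Then $G$ is proper. In every limit pair the representation is irreducible, so $\cI(G)$ is a Fell algebra. The limit pairs at the vertex are the $(\Gamma,\rho)$ with $\rho\in\hat\Gamma$, and the conjugates of the $(H,\sigma)$ with $\sigma\in\hat H$. Hence $C^*(G)$ is a Fell algebra if and only if every $\Ind_H^\Gamma\sigma$ is multiplicity-free, in agreement with \cite{AaH2}. This fails for $\Gamma=S_3$ and $H=\{e\}$. So condition (3) of Theorem~\ref{thm-Fell} cannot be omitted.
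\end{example}

\begin{example}\label{ex-twist}
Give $\T\times\R\times\Z$ the product
\[
(t,x,n)(t',x',n')=(tt'e^{inx'},x+x',n+n'),
\]
and let it act on a circle $X$ through $n$, by an irrational rotation. The transformation groupoid $E$ is a twist over the transformation groupoid $G$ of $\R\times\Z$. The pairs in $\cF_E$ are the $(u,\sigma_y)$ with $y\in\R$ and $\sigma_y(t,x)=\bar te^{ixy}$, and $\cI_{\cF_E}=C_0(X\times\R)$. Moving $n$ steps along an orbit replaces $y$ by $y+n$. So $\cF_E$ is integrable, and $C^*(E;G)$ has bounded trace by Theorem~\ref{thm-bt-twist}. Yet no orbit of $G$ is locally closed, and $G$ is not integrable modulo isotropy. Thus, for twists, condition \eqref{eq-integrable} cannot be replaced by the condition on orbits in Theorem~\ref{thm-bt}.
\end{example}

\end{document}
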